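\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\def\cC{{\mathcal C}}
\def\cL{{\mathcal L}}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Simplicial coordinates, resistance and hyperbolic length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We regard the simplicial coordinates of a decorated hyperbolic surface as electrical resistances on its fatgraph. Effective resistances then determine every lambda length within the optimal factor $6/\pi$, and the length of every closed geodesic within a factor $6$, whatever the topology of the surface. We also compute the inverse square of the length of a closed geodesic up to an absolute additive error. For a stable path in a cell, this gives the exact leading asymptotics of each short curve, and we identify the limit of the path in augmented Teichm\"uller space. These results strengthen the theorem of LaFountain and Penner that the short curves of a stable path form the boundary of its filtered screen.
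\end{abstract}

\maketitle

\section{Introduction}

A decorated hyperbolic structure on a punctured surface is encoded by a fatgraph $G$ with a positive simplicial coordinate $X(e)$ on each edge \cite{BE,P87}. The geometry is not easily read from this encoding. Lengths of curves and simplicial coordinates are both explicit functions of lambda lengths, but recovering lambda lengths from simplicial coordinates is Penner's \emph{arithmetic problem} \cite{P03}. The standard estimate, $\lambda(e)X(e)\le4$, goes in one direction only.

McShane and Penner \cite{MP} determined which curves can be short in a given cell, using screens that record how lambda lengths diverge. LaFountain and Penner \cite{LP} carried this over to simplicial coordinates. Their first main theorem says that the curves pinched by a stable path of simplicial coordinates form the boundary of a filtered screen, and that every such boundary occurs. Mondello \cite{Mo}, building on \cite{BE}, describes the limits of those components of a degenerating surface that retain a decorated puncture. For the conformal counterpart of this theory, see \cite{Lo,Z}. These results are qualitative and concern a fixed topological type. They leave open the question of how long a given curve is at a given point of a given cell.

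We answer this question up to absolute constants. Give each edge of the tree covering $G$ the resistance $X(e)$, and let $\Res(e)$ be the effective resistance between the two sets of ends separated by $e$. Our first main result, Theorem~\ref{thm:lambda}, is
\[
4\le\lambda(e)\Res(e)\le24/\pi ,
\]
and both constants are optimal. To a closed geodesic $\gamma$, simple or not, we attach a number $\cL(\gamma)$ computed from the resistances on its two sides. Theorem~\ref{thm:length} states that the hyperbolic length satisfies
\[
\cL(\gamma)\le\ell(\gamma)\le6\,\cL(\gamma).
\]
For short curves we can be more precise. Let $X(\gamma)$ be the sum of the simplicial coordinates along $\gamma$, and let $\Lambda^\pm$ be the sums of the lambda lengths of the edges branching off its two sides. Let $M(\gamma)$ be the resistance across $\gamma$ divided by $X(\gamma)$. Theorem~\ref{thm:short} gives
\[
\left|\frac1{\ell(\gamma)^2}-\frac{1/\Lambda^++1/\Lambda^-}{2X(\gamma)}\right|\le\frac53,
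\qquad
\frac{M(\gamma)}{12}-2\le\frac1{\ell(\gamma)^2}\le\frac{M(\gamma)}8+2,
\]
where $8$ and $12$ are optimal. All of this holds at every point of every cell, for every surface and every non-empty set of decorated punctures. We do not solve the arithmetic problem in closed form, and we make no claim of optimality for the constants not so described.

Returning to stable paths, Theorem~\ref{thm:path} shows that each one converges in augmented Teichm\"uller space. It identifies the hyperbolic structure on every component of the limit and gives the length of every pinch curve up to a factor $1+o(1)$. The theorem of LaFountain and Penner is a consequence.

The paper is organized as follows. Section~\ref{sec:background} recalls the cell decomposition and rewrites it in terms of angles. Section~\ref{sec:res} compares lambda lengths with resistances. Section~\ref{sec:length} derives an exact formula for the length of a geodesic and deduces the estimates above. Section~\ref{sec:paths} treats stable paths.

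\section{Background and notation}
\label{sec:background}

We follow the terminology of \cite{LP} and refer to \cite{P12} for details.

\subsection{Cells and simplicial coordinates}
Let $F$ be a connected oriented punctured surface of finite type with $\chi(F)<0$, and let $T(F)$ be its Teichm\"uller space. A \emph{decoration} of a hyperbolic structure is a choice of horocycle at each puncture in some non-empty set. An ideal arc between decorated punctures has \emph{lambda length} $\exp(\delta/2)$, where $\delta$ is the signed distance between the horocycles along it.

A \emph{quasi cell decomposition}, or q.c.d., is a family $E$ of disjoint non-parallel such arcs that cuts $F$ into polygons and once-punctured polygons, whose interior punctures are the undecorated ones. The dual \emph{punctured fatgraph} $G$ has edge set $E$, and its vertices are called punctured or unpunctured accordingly. Unpunctured vertices have valence at least three.

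A maximal q.c.d.\ is a \emph{quasi triangulation}. The \emph{simplicial coordinate} of one of its arcs, of lambda length $\lambda$, is the sum of a contribution from each side. A triangle whose other sides have lambda lengths $a,b$ contributes $(a^2+b^2-\lambda^2)/(ab\lambda)$, and a once-punctured monogon contributes $2/\lambda$.

The convex hull construction \cite{EP,P87} assigns a q.c.d.\ to each decorated structure. Let $\cC(G)$ be the set of decorated structures to which it assigns $E$.

\begin{theorem}[Penner \cite{P87,P12}; see {\cite[Section 2]{LP}}]
\label{thm:penner}
Complete $E$ to a quasi triangulation. A decorated structure lies in $\cC(G)$ if and only if its simplicial coordinates are positive on $E$ and zero on the added arcs. The simplicial coordinates give a homeomorphism $X:\cC(G)\to\mathbb R_{>0}^E$.
\end{theorem}

We do not projectivize. Rescaling the decoration multiplies $X$ and $1/\lambda$ by a common constant and leaves the hyperbolic structure unchanged.

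\subsection{Angles}
We identify horocycles in the hyperbolic plane with non-zero vectors of $\mathbb R^2$ up to sign, so that the lambda length between $v$ and $w$ is $|\det(v,w)|$. Linear functionals on Minkowski space then become quadratic forms on $\mathbb R^2$.

Lift $E$ to the universal cover. For a point of $\cC(G)$, each complementary region $P$ lies under a support plane of the convex hull. Thus there is a quadratic form $q_P$ equal to $1$ on the decorated vertices of $P$. It is positive definite if $P$ is unpunctured. If $P$ is punctured, then $P$ has infinitely many sides, which accumulate at an undecorated cusp, and $q_P$ is semidefinite with that cusp as its kernel.

We use the same letter for a region and its dual vertex, and write $\bar e$ for the reverse of an oriented edge $e$. If $e$ has tail $P$, choose signs for the ends $v,w$ of its dual arc so that their positive combinations are the ideal points beyond the arc, as seen from $P$. Put
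\begin{equation}
\label{eq:geom}
y(P)=\sqrt{\det q_P},\qquad \cos\varphi(e)=q_P(v,w).
\end{equation}

\begin{definition}[Angle system]
An \emph{angle system} for $X\in\mathbb R^E_{>0}$ consists of numbers $\lambda(e)=\lambda(\bar e)>0$, $\varphi(e)\in[0,\pi]$ and $y(P)\ge0$ such that:
\begin{itemize}
\item[(A1)] $\sin\varphi(e)=y(P)\lambda(e)$ if $e$ has tail $P$;
\item[(A2)] $\lambda(e)X(e)=2\cos\varphi(e)+2\cos\varphi(\bar e)$;
\item[(A3)] $y(P)=0$ if $P$ is punctured, and otherwise the angles of the oriented edges with tail $P$ sum to $\pi$.
\end{itemize}
\end{definition}

By (A2), we have $\lambda X\le4$ and $\varphi(e)<\pi-\varphi(\bar e)$. In particular no angle equals $\pi$. So all angles vanish at a punctured vertex, while $y$ and all angles are positive at an unpunctured one. At an unpunctured vertex, (A1) and (A3) give the \emph{polygon inequality}: each incident lambda length is at most the sum of the others.

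The next lemma restates the known correspondence between faces of the convex hull and cyclic Euclidean polygons; compare \cite{P87,Sp}.

\begin{lemma}
\label{lem:angles}
Each $X\in\mathbb R^E_{>0}$ has exactly one angle system. It consists of the lambda lengths and the numbers \eqref{eq:geom} of the corresponding point of $\cC(G)$.
\end{lemma}

\begin{proof}
For the numbers \eqref{eq:geom}, (A1) is the Gram determinant of $v,w$. At an unpunctured region, $\varphi(e)$ is the $q_P$-angle of the cone beyond $e$, and these cones tile the projective line. This gives (A3).

Consider a triangle in $P$ with side $vw$, the signs being chosen as above relative to the triangle. Its third vertex is $\pm(av-bw)/\lambda$, where $a,b$ are the other two lambda lengths. Hence $\lambda^2=a^2+b^2-2ab\,q_P(v,w)$, and the triangle contributes $2q_P(v,w)/\lambda$ to the simplicial coordinate. The same is true of a once-punctured monogon, where $q_P(v,w)=1$. This gives (A2).

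Conversely, take an angle system. At an unpunctured vertex, form the decorated polygon with vertices $y^{-1/2}(\cos\theta_i,\sin\theta_i)$, where $\theta_i$ increases by the successive angles, and put $q=y(x_1^2+x_2^2)$. At a punctured vertex, take the vertices $(\theta_i,1)$, where $\theta_i$ increases by the successive lambda lengths repeated periodically. Put $q=x_2^2$ and divide by the period.

Glue these polygons with matching horocycles to obtain a decorated structure. By the computation above, its simplicial coordinates equal $X$ on $E$, and the two contributions cancel on any added arc. By Theorem~\ref{thm:penner}, it is the point of $\cC(G)$ with coordinates $X$. Finally $q=q_P$, since three vertices determine a quadratic form.
\end{proof}

\section{Resistances and lambda lengths}
\label{sec:res}

\subsection{Resistances}
Inequalities between vectors are understood componentwise. We repeatedly use the following standard principle.

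\begin{lemma}[Comparison Lemma]
Let $I$ be finite, and let $\Phi:\mathbb R_{>0}^I\to\mathbb R_{>0}^I$ be order preserving with $\Phi(cz)<c\,\Phi(z)$ for all $c>1$. If $z\le\Phi(z)$ and $z'\ge\Phi(z')$, then $z\le z'$.
\end{lemma}

\begin{proof}
If $c=\max z_i/z_i'>1$, then $z\le\Phi(cz')<c\,\Phi(z')\le cz'$, contrary to the choice of $c$.
\end{proof}

An oriented edge $f$ \emph{follows} $e$ if $f\ne\bar e$ and the tail of $f$ is the head of $e$.

\begin{definition}[Resistance]
Let $r$ be the positive function on the oriented edges of $G$ satisfying
\begin{equation}
\label{eq:r}
r(e)=X(e)+\Bigl(\sum_{f\text{ follows }e}\frac1{r(f)}\Bigr)^{-1},
\end{equation}
where the second term is omitted if the head of $e$ is punctured. Put
\[
\Res(e)=r(e)+r(\bar e)-X(e).
\]
\end{definition}

Write $\Phi(r)$ for the right side of \eqref{eq:r}. The iterates $\Phi^n(X)$ increase and are bounded by $2\max X$, so a solution exists. The Comparison Lemma shows that it is unique and non-decreasing in $X$.

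Equation \eqref{eq:r} combines the series and parallel laws \cite{LyP}. Thus $r(e)$ is the resistance of the subtree that begins with $e$, in the tree dual to the lifted q.c.d., with its ends and punctured vertices grounded. Similarly $\Res(e)$ is the resistance from one side of $e$ to the other.

\subsection{The estimate for lambda lengths}
Put $k(t)=3(\sin t)/t-\cos t$, with $(\sin t)/t=1$ at $t=0$. This function decreases on $[0,\pi]$, because $t^2k'(t)$ vanishes at $0$ and has derivative $t(t\cos t-\sin t)\le0$.

\begin{proposition}
\label{prop:r}
For an oriented edge $e$, write $\varphi=\varphi(e)$ and $\psi=\pi-\varphi(\bar e)$. Then
\[
2(1+\cos\varphi)\le\lambda(e)r(e)\le2\bigl(k(\psi)+\cos\varphi\bigr)\le6\,\frac{\sin\varphi}{\varphi}.
\]
\end{proposition}

\begin{proof}
The last inequality holds since $\varphi<\psi$. Define the positive numbers
\[
z(e)=\frac{2(1+\cos\varphi)}{\lambda(e)},\qquad z'(e)=\frac{2(k(\psi)+\cos\varphi)}{\lambda(e)}.
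\]
It suffices to show $z\le\Phi(z)$ and $z'\ge\Phi(z')$. By (A2),
\[
z(e)-X(e)=\frac{2(1+\cos\psi)}{\lambda(e)},\qquad z'(e)-X(e)=\frac{6\sin\psi}{\psi\,\lambda(e)}.
\]
If the head $P$ of $e$ is punctured, then $\psi=\pi$ and both expressions vanish, as required.

Otherwise $\psi=\sum\varphi(f)$, summed over the $f$ that follow $e$. Writing $y=y(P)$ and using (A1),
\begin{align*}
\frac1{z(e)-X(e)}&=\frac{\tan(\psi/2)}{2y}\ge\sum_f\frac{\tan(\varphi(f)/2)}{2y}=\sum_f\frac1{z(f)},\\
\frac1{z'(e)-X(e)}&=\frac{\psi}{6y}=\sum_f\frac{\varphi(f)}{6y}\le\sum_f\frac1{z'(f)}.
\end{align*}
The first line uses superadditivity of the tangent. The second uses the last inequality of the proposition for $f$.
\end{proof}

\begin{example}
\label{ex:tree}
For $0<\varepsilon<\pi/2$, let $B(\varepsilon,d)$ be the binary tree with $2^j$ edges of depth $j$, for $0\le j\le d$, oriented away from the root and with punctured leaves. Put $\varphi(e)=\varepsilon$ on all edges. Put $\varphi(\bar e)=\pi-2\varepsilon$ in depth less than $d$, and $\varphi(\bar e)=0$ in depth $d$. In depth $j$, put $\lambda=(2\cos\varepsilon)^{-j}\sin\varepsilon$. Then (A1) and (A2) define $y$ and $X>0$, with $y=1$ at the root, and (A3) holds away from the root.

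By \eqref{eq:r}, the value $\kappa_j$ of $\lambda r$ in depth $j$ satisfies
\[
\kappa_d=2+2\cos\varepsilon,\qquad \kappa_j=2\cos\varepsilon-2\cos2\varepsilon+\kappa_{j+1}\cos\varepsilon .
\]
So $\kappa_0=2+2\cos\varepsilon$ for $d=0$, and $\kappa_0\to2+4\cos\varepsilon$ as $d\to\infty$.
\end{example}

\begin{theorem}
\label{thm:lambda}
For every punctured fatgraph $G$, every point of $\cC(G)$ and every edge $e$,
\[
4\le\lambda(e)\Res(e)\le24/\pi .
\]
Neither constant can be improved.
\end{theorem}

\begin{proof}
Add the estimates of Proposition~\ref{prop:r} for $e$ and $\bar e$, and subtract (A2). This gives the lower bound, and also
\begin{align*}
\lambda(e)\Res(e)&\le2k(\psi)+2k(\pi-\varphi)\le2k(\varphi)+2k(\pi-\varphi)\\
&=12\int_0^1\cos\frac{s\pi}2\,\cos\Bigl(s\bigl(\varphi-\frac\pi2\bigr)\Bigr)\,ds\le\frac{24}\pi .
\end{align*}
The lower bound is attained when both endpoints of $e$ are punctured.

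For the upper bound, let $m\ge2$ and $\varepsilon=\pi/(2m-1)$. Attach $m$ copies of $B(\varepsilon,d)$ to each end of an edge $e$ with $\varphi(e)=\varphi(\bar e)=(m-1)\varepsilon$ and $\lambda(e)=\sin\varphi(e)$. This is an angle system, and
\[
\Res(e)=X(e)+\frac{2\kappa_0}{m\sin\varepsilon}.
\]
Let $d\to\infty$ and then $m\to\infty$. Then $\lambda(e)\to1$, $X(e)\to0$ and $\Res(e)\to24/\pi$.
\end{proof}

\section{Lengths of closed geodesics}
\label{sec:length}

\subsection{Branches and ladders}
Fix a point of $\cC(G)$ and an oriented closed geodesic $\gamma$ of length $\ell(\gamma)$. A lift of $\gamma$ passes through successive regions $P_i$, entering $P_i$ by the oriented edge $e_i$. The deck transformation of $\gamma$ shifts the index by some $n\ge1$. This sequence depends only on $G$ and the homotopy class of $\gamma$.

\begin{definition}[Branches]
The \emph{branches} at $P_i$ are the oriented edges of the dual tree with tail $P_i$, other than $e_{i+1}$ and $\bar e_i$. Each lies on the left ($+$) or on the right ($-$). Let $\Lambda_i^\pm$ and $C_i^\pm$ be the sums of $\lambda(f)$ and of $1/r(f)$ over the branches $f$ at $P_i$ on the given side. Let $\Lambda^\pm$, $C^\pm$ and $X(\gamma)$ be the sums of $\Lambda_i^\pm$, $C_i^\pm$ and $X(e_i)$ over $1\le i\le n$. Put
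\[
N(\gamma)=\frac{1/\Lambda^++1/\Lambda^-}{2X(\gamma)},\qquad
M(\gamma)=\frac{1/C^++1/C^-}{X(\gamma)} .
\]
\end{definition}

Each side has a branch, since otherwise $\gamma$ would fix a cusp. At a punctured $P_i$, exactly one side has infinitely many branches. The sums on that side are infinite, and we put $1/\infty=0$.

\begin{definition}[Electrical length]
Let $\rho_i^\pm\ge0$ be the $n$-periodic solution of
\begin{equation}
\label{eq:ladder}
\frac1{\rho_i^\pm}=C_i^\pm+\frac1{X(e_{i+1})+\rho_{i+1}^\pm}.
\end{equation}
The \emph{electrical length} of $\gamma$ is
\[
\cL(\gamma)=\sum_{i=1}^n\log\Bigl(1+\frac{X(e_i)}{\max(\rho_i^+,\rho_i^-)}\Bigr).
\]
\end{definition}

Thus $\rho_i^\pm$ is the resistance of the ladder formed by the path beyond $P_i$ and the branches on one side. In the variables $z_i=X(e_i)+\rho_i^\pm$, equation \eqref{eq:ladder} reads $z=\Phi^\pm(z)$, where
\[
\Phi^\pm(z)_i=X(e_i)+(C_i^\pm+1/z_{i+1})^{-1}.
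\]
The iterates of $\Phi^\pm$ starting from $X$ increase, and they are bounded because some $C_i^\pm$ is positive. So the solution exists, and it is unique by the Comparison Lemma. At most one of $\rho_i^+,\rho_i^-$ vanishes. Both $\cL$ and $M$ are computed from $G$ and the projective class of $X$ alone.

\subsection{An exact formula}
Divide a circle of length $X(\gamma)/2$, with coordinate $t$, into successive intervals of lengths $X(e_i)/2$. Label the end of the $i$-th interval $P_i$. The functions below are smooth inside the intervals, and statements about their values include one-sided limits.

\begin{proposition}
\label{prop:exact}
There are functions $y\ge0$, $u$, $A^+$, $A^-$ on this circle with the following properties, where $S=A^++A^-$.
\begin{itemize}
\item[(i)] The function $y$ is continuous and equals $y(P_i)$ at $P_i$. Inside the intervals, $y>0$, $(y^2)'=2u$ and $u'=(A^\pm)'=-1$.
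\item[(ii)] $S>0$, $\;u<A^\pm$, $\;uS=A^+A^--y^2$ and $y^2+(A^\pm)^2=S(A^\pm-u)$.
\item[(iii)] At $P_i$ the jumps of $A^\pm$ and $u$ are non-negative. Up to one point, the interval jumped by $A^\pm$ is tiled by intervals $[s,s']$, one for each branch $f$ on that side. With $W(f)=\sqrt{(y^2+s^2)(y^2+s'^2)}$,
\[
s'-s=\lambda(f)W(f),\qquad y^2+ss'=W(f)\cos\varphi(f).
\]
\item[(iv)] $\displaystyle\ell(\gamma)=\int\frac{2\,dt}{S}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let the vector $\xi$ span the forward endpoint of the lifted geodesic. Unroll the circle, and let $q_t$ interpolate linearly from $q_{P_{i-1}}$ to $q_{P_i}$ on the $i$-th interval. Since $\xi$ is not a cusp, $q_t(\xi)>0$.

On this interval write $\lambda=\lambda(e_i)$. Let $v^\pm$ be the left and right ends of the dual arc, signed so that
\[
\lambda\xi=a^-v^++a^+v^-,\qquad a^\pm=|\det(v^\pm,\xi)|.
\]
Then $q_t(v^\pm)=1$. Define
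\[
y=\sqrt{\det q_t},\qquad u=\frac{q_t(v^+,v^-)}\lambda,\qquad
A^\pm=\frac{q_t(v^\pm,\xi)}{a^\pm}=u+\frac{a^\mp}{\lambda a^\pm}.
\]
These do not change when $\xi$ is rescaled, so they descend to the circle.

We have $y^2=\lambda^{-2}-u^2$, and by (A2) the linear function $u$ drops by $X(e_i)/2$ on the interval. This proves (i). The identities
\[
(A^+-u)(A^--u)=\lambda^{-2},\qquad S=\frac{\lambda\,q_t(\xi)}{a^+a^-}
\]
give (ii). The second also shows that the continuous function $\log q_t(\xi)$ has derivative $-2/S$. The deck transformation multiplies $\xi$ by $\pm e^{\ell(\gamma)/2}$, so $q_t(\xi)$ is multiplied by $e^{-\ell(\gamma)}$ over one period. This proves (iv).

For (iii), let $q=q_{P_i}$ and fix a side. Choose $\eta$ on that side of $\xi$ with $q(\xi,\eta)=0$ and $|\det(\xi,\eta)|=1$, so that $q(\xi)q(\eta)=y^2$. The vertices of $P_i$ on that side have the form
\[
v(s)=\frac{s\,\xi+q(\xi)\,\eta}{\sqrt{q(\xi)(y^2+s^2)}},\qquad s=\frac{q(v,\xi)}{|\det(v,\xi)|},
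\]
and $s$ increases towards $\xi$. The ends of $e_i$ and $e_{i+1}$ give the values of $A^\pm$ before and after $P_i$. The ideal intervals cut off by the branches fill the interval between these ends, except possibly for the undecorated cusp. Computing the determinant and the $q$-product of $v(s)$ and $v(s')$ gives the two formulas.

Finally, $u=(A^+A^--y^2)/S$ has partial derivatives $(y^2+(A^\mp)^2)/S^2\ge0$ with respect to $A^\pm$. So its jumps are non-negative too.
\end{proof}

\subsection{Arbitrary geodesics}
Extend $\rho^\pm$ to the $i$-th interval as the function of slope $-2$ with final value $\rho_i^\pm$. By \eqref{eq:ladder}, its jumps are non-negative.

\begin{lemma}
\label{lem:ladder}
We have $2A^\pm\le\rho^\pm\le6\sqrt{y^2+(A^\pm)^2}$.
\end{lemma}

\begin{proof}
Fix a side and omit it from the notation. Superscripts $b$ and $a$ denote values just before and just after $P_i$.

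For the lower bound, put $z_i=X(e_i)+2\max(A_i^b,0)$, so that $z_{i+1}\ge2A_i^a$. Suppose $A_i^b>0$. Then every tile at $P_i$ has $s>0$, and so $\cos\varphi(f)>0$. By Propositions~\ref{prop:r} and~\ref{prop:exact},
\[
\frac1{r(f)}\le\frac{\lambda(f)}2\le\frac1{2s}-\frac1{2s'} .
\]
Summing over the tiles gives $1/(2A_i^b)\ge C_i+1/z_{i+1}$, that is, $z_i\le\Phi(z)_i$. This inequality is trivial if $A_i^b\le0$. The Comparison Lemma gives $2A_i^b\le\rho_i$, and $\rho-2A$ is constant on each interval.

For the upper bound, put
\[
m=\Bigl(\int_A^\infty\frac{ds}{y^2+s^2}\Bigr)^{-1}.
\]
If $y>0$, then $m=y/\alpha$, where $\alpha\in(0,\pi)$ and $\cot\alpha=A/y$. If $y=0$, then $m=\max(A,0)$. So $m$ is continuous in $(y,A)$, and $m\le\sqrt{y^2+A^2}$.

Inside an interval, Proposition~\ref{prop:exact}(i) gives
\[
m'=\frac uy\cdot\frac{\alpha-\sin\alpha\cos\alpha}{\alpha^2}-\frac{\sin^2\alpha}{\alpha^2}
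\le\frac{\alpha\cot\alpha-1}{\alpha^2}\le-\frac13 .
\]
Here we used $u/y<\cot\alpha$, and then the Taylor series of $\alpha\cot\alpha$, whose non-constant terms are all negative. Thus $z_i'=X(e_i)+6m_i^b$ satisfies $z'_{i+1}\le6m_i^a$.

The integral of $1/(y^2+s^2)$ over the tile of $f$ equals $\varphi(f)/y$ if $y>0$, and $\lambda(f)$ if $y=0$. In both cases it is at most $6/r(f)$, by Proposition~\ref{prop:r}. Therefore
\[
\frac1{6m_i^b}\le C_i+\frac1{6m_i^a}\le C_i+\frac1{z'_{i+1}},
\]
that is, $z'\ge\Phi(z')$. The Comparison Lemma gives $\rho_i\le6m_i^b$. Since $6m-\rho$ is non-increasing on each interval, $\rho\le6m$ everywhere.
\end{proof}

\begin{theorem}
\label{thm:length}
For every punctured fatgraph $G$, every point of $\cC(G)$ and every closed geodesic $\gamma$,
\[
\cL(\gamma)\le\ell(\gamma)\le6\,\cL(\gamma).
\]
\end{theorem}

\begin{proof}
Put $Y=\max(A^+,A^-)$ and $Z=\frac12\max(\rho^+,\rho^-)$. Both are positive, have slope $-1$ and have non-negative jumps, and $\cL(\gamma)=\int dt/Z$. Since $S>0$, we have $|A^\pm|\le Y$. So Lemma~\ref{lem:ladder} gives
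\begin{equation}
\label{eq:YZ}
S/2\le Y\le Z\le3\sqrt{y^2+Y^2}.
\end{equation}
The lower bound now follows from Proposition~\ref{prop:exact}(iv).

By parts (i) and (ii) of that proposition, the periodic function $\frac12\log(y^2+Y^2)$ has derivative $-1/S$. So its jumps sum to $\ell(\gamma)/2$. We compare it with the $C^1$ function
\[
\Psi(Y,Z)=\begin{cases}\log Y,&3Y\ge Z,\\[2pt]
\log\dfrac Z3+\dfrac12\Bigl(\dfrac{9Y^2}{Z^2}-1\Bigr),&3Y\le Z,\end{cases}
\]
for which $\Psi_Y=Y/\max(Y^2,Z^2/9)$ and $\Psi_Z\ge0$.

At a jump, first increase $Y$ and then increase $Z$. In the first stage, $Z^2/9\le y^2+Y^2$ by \eqref{eq:YZ}, so $\Psi_Y\ge Y/(y^2+Y^2)$. In the second stage, $\Psi$ does not decrease. Hence the jumps of $\Psi$ sum to at least $\ell(\gamma)/2$.

By periodicity, that sum equals $\int(\Psi_Y+\Psi_Z)\,dt$. With $w=Y/Z$, the integrand is $1/(wZ)$ if $w\ge1/3$, and $(1+9w-9w^2)/Z$ if $w\le1/3$. In both cases it is at most $3/Z$. Thus $\ell(\gamma)/2\le3\cL(\gamma)$.
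\end{proof}

As an application, Thurston's metric \cite{Th} on a cell is at most half of the Hilbert projective metric of the simplex, up to an absolute additive constant.

\begin{corollary}
\label{cor:lip}
If two points of $\cC(G)$ have coordinates $X\le\tilde X\le DX$, then $\tilde\ell(\gamma)\le17\sqrt D\,\ell(\gamma)$ for every closed geodesic $\gamma$.
\end{corollary}

\begin{proof}
Run backwards along the edge-path of $\gamma$ by $X$-arclength $\tau$, and put $g=\tilde X/X$ on each edge. The functions $c^\pm=1/\rho^\pm$ and $\tilde c^\pm=1/\tilde\rho^\pm$ satisfy $c'=-c^2$ and $\tilde c'=-g\tilde c^2$. The Comparison Lemma gives $\tilde C_i^\pm\le C_i^\pm$ and $\tilde c^\pm\le c^\pm$.

Let $\delta=\min_\pm(2c^\pm-\tilde c^\pm)$, a side with $c^\pm=\infty$ counting as $\infty$. Let $c,\tilde c$ denote the values on a minimizing side. Then $c\le\delta\le2\min c^\pm$, and the jumps of $\delta$ are non-negative. Periodicity of $\log\delta$ gives
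\[
\int\frac{g\tilde c^2}\delta\,d\tau\le\int\frac{2c^2}\delta\,d\tau\le2\int\delta\,d\tau .
\]
By the Cauchy--Schwarz inequality,
\[
\tilde\cL(\gamma)\le\int g\tilde c\,d\tau\le\sqrt{2D}\int\delta\,d\tau\le2\sqrt{2D}\,\cL(\gamma).
\]
Apply Theorem~\ref{thm:length}, noting that $12\sqrt2<17$.
\end{proof}

\subsection{Short geodesics}
We need an inequality of Shisha and Mond \cite{SM}. Let $h$ be a positive function on a probability space with values in $[a^2,b^2]$, where $0\le a\le b$. Then
\begin{equation}
\label{eq:SM}
0\le\int h-\Bigl(\int\frac1h\Bigr)^{-1}\le(b-a)^2 .
\end{equation}
The upper bound is clear for $a=0$. Otherwise it follows by integrating $h+a^2b^2/h\le a^2+b^2$ and applying the inequality of arithmetic and geometric means.

\begin{theorem}
\label{thm:short}
For every punctured fatgraph $G$, every point of $\cC(G)$ and every closed geodesic $\gamma$,
\[
\Bigl|\frac1{\ell(\gamma)^2}-N(\gamma)\Bigr|\le\frac53
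\qquad\text{and}\qquad
\frac{M(\gamma)}{12}-2\le\frac1{\ell(\gamma)^2}\le\frac{M(\gamma)}8+2 .
\]
The constants $8$ and $12$ cannot be improved, even if the additive constants are enlarged. The error in the first estimate need not tend to zero with $\ell(\gamma)$.
\end{theorem}

\begin{proof}
Rescale so that $X(\gamma)=2$, making the circle a probability space. The functions $A^\pm$ and $u$ have slope $-1$ and non-negative jumps, so their oscillations are at most $1$. That of $S$ is at most $2$. Periodicity of $y^2$ gives $\int u=0$, whence $\int u^2\le1/4$. It follows that $|\int uS|\le1/2$, and that $y^2$, and therefore $y$, has oscillation at most $1$.

Fix a side. The disjoint union $\Omega$ of the intervals jumped by $A$ has measure $1$. Regard $W$ as a function on $\Omega$ that is constant on each tile. By Proposition~\ref{prop:exact}(iii), $\Lambda=\int_\Omega1/W$. The oscillation of $\sqrt{y^2+s^2}$ on $\Omega$ is at most $\sqrt2$, and hence so is that of $\sqrt W$. By \eqref{eq:SM},
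\[
-2\le\frac1\Lambda-\int_\Omega W\le0 .
\]
On a tile $[s,s']$ of length $\Delta\le1$, we have
\begin{equation}
\label{eq:W}
0\le W-(y^2+ss')\le\Delta^2/2 ,
\end{equation}
while the mean of the function $y^2+s^2$ over the tile is $y^2+ss'+\Delta^2/3$. Hence
\[
-\frac13\le\int_\Omega W-\int_\Omega(y^2+s^2)\le\frac16 .
\]
The last integral is the sum of the jumps of the periodic function $y^2A+A^3/3$. So it equals $\int(y^2+A^2-2uA)\,dt$. By Proposition~\ref{prop:exact}(ii), the integrands for the two sides add up to $S^2-4uS$. Therefore
\[
-\frac{14}3\le4N(\gamma)-\int(S^2-4uS)\,dt\le\frac13 .
\]
Next, $4/\ell(\gamma)^2=(\int1/S)^{-2}$ lies between $(\int S^{-2})^{-1}$ and $\int S^2$. So \eqref{eq:SM} gives $0\le\int S^2-4/\ell(\gamma)^2\le4$. Altogether,
\[
-\frac{20}3\le4N(\gamma)-\frac4{\ell(\gamma)^2}\le\frac{19}3,
\]
which proves the first estimate.

For a branch $f$, \eqref{eq:W} gives $1-\cos\varphi(f)\le\lambda(f)\Delta/2\le\Lambda/2$. By Proposition~\ref{prop:r}, $4-\Lambda\le\lambda(f)r(f)\le6$. Summing over the branches,
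\[
\frac4\Lambda-1\le\frac1C\le\frac6\Lambda ,
\]
the left inequality being trivial if $\Lambda\ge4$. Thus $8N-1\le M\le12N$, and the second estimate follows from the first. The remaining assertions are proved by the next example.
\end{proof}

\begin{example}
\label{ex:loop}
Let $\gamma$ be a loop at a vertex with $y=1$, with both angles equal to $\pi/2-\varepsilon$. Attach one copy of $B(\varepsilon,d)$ on each side. Then $X(\gamma)=4\tan\varepsilon$ and $\Lambda^\pm=\sin\varepsilon$. By reflection symmetry, $A^\pm=u+1/\cos\varepsilon$, where $u$ runs from $\tan\varepsilon$ to $-\tan\varepsilon$. So
\[
\ell(\gamma)=\log\frac{1+\sin\varepsilon}{1-\sin\varepsilon},\qquad
N(\gamma)=\frac{\cos\varepsilon}{4\sin^2\varepsilon},\qquad M(\gamma)=2\kappa_0N(\gamma).
\]
As $\varepsilon\to0$, we find $N-\ell^{-2}\to1/24$. Moreover $\ell^2M\to8$ if $d=0$, and $\ell^2M\to12$ if we first let $d\to\infty$.

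For $d=0$, the ratio of the coordinate of the loop to that of the other two edges is asymptotic to $\varepsilon^2$, while $\ell\sim2\varepsilon$. So the exponent $1/2$ in Corollary~\ref{cor:lip} is also optimal.
\end{example}

\section{Stable paths and augmented Teichm\"uller space}
\label{sec:paths}

\subsection{Limit fatgraphs}
We identify sets of edges with the subgraphs they span. A subgraph $H$ is \emph{quasi recurrent} if all its univalent vertices are punctured. It is a \emph{simple cycle} if it is a circle without punctured vertices. Write $F(H)\subset F$ for a regular neighborhood of $H$, with the punctured vertices placed at their punctures.

\begin{definition}[Stable path]
A path $X_t$ in $\cC(G)$ is \emph{stable} if each ratio $X_t(e)/X_t(f)$ has a limit in $[0,\infty]$ as $t\to\infty$. It determines a filtration
\[
E=E_0\supsetneq\dots\supsetneq E_{n+1}=\emptyset
\]
and \emph{scales} $s_j(t)$, as follows. The scale $s_j$ is the coordinate of a fixed edge of largest order in $E_j$, and $E_{j+1}$ consists of the edges with $X_t=o(s_j)$. Let $R_j$ be the largest quasi recurrent subset of $E_j$. Let $\sigma$ be the family of isotopy classes of non-peripheral boundary curves of the surfaces $F(R_j)$.
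\end{definition}

The limiting filtered screen of \cite{LP} arises from the chain of the $R_j$ by collapsing a forest, so $\sigma$ is its boundary. The next construction is a form of the one by which LaFountain and Penner pass from filtered screens to fatgraphs with partial pairing \cite[Section 4]{LP}; compare also \cite{Lo}.

\begin{construction}
\label{con:limit}
Let $H$ be a component of $R_j$ that is neither a simple cycle nor contained in $E_{j+1}$. Call the edges of $H-E_{j+1}$ \emph{kept}, and give them the weights $\lim X_t(e)/s_j(t)$. Deleting the interiors of the kept edges from $H$ leaves components that we call \emph{clusters}; these may be single vertices. A cluster is \emph{plain} if it is a tree without punctured vertices.

Replace each cluster $K$ by one vertex for each boundary curve of $F(K)$ that is crossed by kept edges, with the cyclic order of the crossings. This vertex is punctured unless $K$ is plain. Then erase the unpunctured bivalent vertices, adding the weights of the edges that are joined. The components $\bar G$ of the result are the \emph{limit fatgraphs of scale $s_j$}.
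\end{construction}

Since $H$ is quasi recurrent and is not a simple cycle, each $\bar G$ is a punctured fatgraph whose unpunctured vertices have valence at least three. The surfaces $F(\bar G)$ of scale $s_j$ are, up to isotopy, the components of $F(R_j)-F(R_{j+1})$ of negative Euler characteristic. So, as $j$ varies, they are exactly the components of $F-\sigma$. By Theorem~\ref{thm:penner}, the weights define a decorated hyperbolic structure on each.

\begin{proposition}
\label{prop:limit}
Let $H$ be as in Construction~\ref{con:limit}, and rescale the path so that $s_j=1$. As $t\to\infty$:
\begin{itemize}
\item[(i)] $1/\lambda$ and $y$ stay bounded on $H$;
\item[(ii)] $\lambda(f)\to0$ and $\varphi(f)\to0$ if $f\notin H$ has its tail on $H$;
\item[(iii)] the values of $\lambda$ and $\varphi$ on the kept edges, and of $y$ on the clusters, converge to the angle systems of the limit fatgraphs, disregarding angles and values of $y$ at erased vertices.
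\end{itemize}
\end{proposition}

\begin{proof}
Let $r^*$ be the maximum of $r$ on the oriented edges of $H$. From any such edge, a chain of distinct edges of $H$ leads to a vertex that is punctured or has valence at least three in $H$. By \eqref{eq:r},
\[
r^*\le\sum_{e\in H}X_t(e)+r^*/2 .
\]
So $r^*$ is bounded. Now (i) follows from Theorem~\ref{thm:lambda} and $y\lambda\le1$.

For the rest, it suffices to work along a sequence of times on which every $\lambda$, $\varphi$ and $y$ converges in $[0,\infty]$. We begin as in the IJ Lemma of \cite{MP,LP}. By the polygon inequality, the sets $\{\lim\lambda>0\}$ and $\{\lim\lambda=\infty\}$ are quasi recurrent. Since $\lambda X\le4$, they lie in $R_j$ and $R_{j+1}$ respectively.

An edge $f$ as in (ii) is not in $R_j$, so $\lambda(f)\to0$ and $\sin\varphi(f)\to0$. If $\varphi(f)\ge\pi/2$, then (A1) and (A3) make $\lambda(f)$ the largest lambda length at its tail. By (i), this is eventually impossible. This proves (ii).

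If $e$ has endpoints $P$ and $P'$, then (A1) and (A2) give
\[
|y(P)^2-y(P')^2|\le X_t(e)/\lambda(e).
\]
So $y$ has a single limit $y_K$ on each cluster $K$.

Suppose that $K$ has no punctured vertex and that $\lambda$ stays bounded on $K$. By (A2), $\varphi(e)+\varphi(\bar e)\to\pi$ for each edge $e$ of $K$. Summing (A3) over the vertices of $K$ and using (ii),
\begin{equation}
\label{eq:chi}
\sum_{f\text{ kept, with tail in }K}\lim\varphi(f)=\pi\chi(K).
\end{equation}
A plain cluster contains no edge of $R_{j+1}$, so \eqref{eq:chi} applies to it, and the sum is $\pi$.

If $K$ is not plain, then $y_K=0$. For otherwise $K$ has no punctured vertex and $\lambda\le1/y$ is bounded on $K$, so \eqref{eq:chi} applies with $\chi(K)\le0$. But some kept edge $f$ has its tail in $K$, and $\lim\sin\varphi(f)=y_K\lim\lambda(f)>0$, a contradiction.

Kept edges have finite positive limiting lambda lengths. So the limits satisfy (A1)--(A3) before the bivalent vertices are erased. At such a vertex, the two angles are supplementary and less than $\pi$. Hence the two lambda lengths agree, and the two cosines cancel when the equations (A2) are added. We thus obtain an angle system on each $\bar G$, which is unique by Lemma~\ref{lem:angles}. This proves (iii).
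\end{proof}

\subsection{Limits and rates}
Recall that convergence to a point of the stratum of $\sigma$ in the augmented Teichm\"uller space $\bar T(F)$ is tested on a pants decomposition containing $\sigma$. The lengths of the curves of $\sigma$ must tend to zero, and the lengths and twists of the other curves must converge.

Each side of a curve of $\sigma$ corresponds either to a punctured vertex or to a boundary component of a limit fatgraph. For a punctured vertex $p$ of $\bar G$, let $s_p(t)$ be the scale of $\bar G$. Let $\Lambda_p$ be the sum of the lambda lengths, in $\bar G$, of the oriented edges with tail $p$.

\begin{theorem}
\label{thm:path}
The projection to $T(F)$ of a stable path $X_t$ in $\cC(G)$ converges in $\bar T(F)$. The limit has pinch curves $\sigma$, and its components are the hyperbolic surfaces whose simplicial coordinates are the weights on the limit fatgraphs. For each $\gamma\in\sigma$, at least one side of $\gamma$ corresponds to a punctured vertex, and
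\[
\ell_t(\gamma)^2\sim\frac{2X_t(\gamma)}{\sum_p s_p(t)/\Lambda_p},
\]
where $p$ runs over the one or two punctured vertices corresponding to sides of $\gamma$.
\end{theorem}

\begin{proof}
We first show that the holonomy of each subsurface $F(\bar G)$ converges. Let $\bar G$ come from $H\subset R_j$, and rescale so that $s_j=1$.

A \emph{corner} is a region $P$ of the universal cover together with one of its vertices $v$. Attach to it the frame $\pm(v,v^*)\in PSL_2(\mathbb R)$, where $\det(v,v^*)=1$ and $q_P(v,v^*)=0$. Let $e$ be an edge with tail $P$ whose dual arc has ends $v,w$, signed as in \eqref{eq:geom}. Then
\[
v^*=\pm\frac{w-v\cos\varphi(e)}{\lambda(e)} .
\]
We may move to a new corner by crossing this arc while keeping $v$, or by passing from $v$ to $w$ within $P$. These moves multiply the frame on the right by
\[
\begin{pmatrix}1&\pm X(e)/2\\0&1\end{pmatrix}
\qquad\text{and}\qquad
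\begin{pmatrix}\cos\varphi(e)&\mp y(P)^2\lambda(e)\\ \pm\lambda(e)&\cos\varphi(e)\end{pmatrix}
\]
respectively. The signs depend only on whether $v$ is the left or the right end. On the fatgraph, the first move runs alongside $e$, and the second steps over $e$ near its tail. Every loop is homotopic to a sequence of moves, and its holonomy is the product of their matrices.

Take such a sequence for $\bar G$ and realize it in $F$. A step over an edge of $\bar G$ becomes a step over a kept edge. Its matrix converges to the one for $\bar G$, by Proposition~\ref{prop:limit}(iii). The rest of the loop follows the boundary of $F(H)$, running alongside edges of $H$ and stepping over edges not in $H$. By parts (i) and (ii), the matrices of these steps tend to the identity, as do those of the runs along cluster edges. The runs along the kept edges that form one edge of $\bar G$ combine, in the limit, to the run along that edge.

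So the holonomy of $\pi_1F(\bar G)$ converges to that of the surface defined by $\bar G$. The curves of $\sigma$ have parabolic limits, so their lengths tend to zero. The length and twist of each other pants curve are continuous functions of the holonomy of the subsurface containing it. This proves convergence in $\bar T(F)$ to the stated limit.

Now undo the rescaling, and fix a side of $\gamma\in\sigma$, belonging to $\bar G$, $H$ and $j$ as above. Let $\Lambda$ be the sum of the lambda lengths of the branches on that side.

Suppose the side corresponds to a boundary component of $\bar G$. Then $\gamma$ is a boundary curve of $F(H)$ that runs along a kept edge, so $X_t(\gamma)/s_j$ is bounded below. Since $H$ is not a simple cycle, the path of $\gamma$ meets a vertex that is punctured or has valence at least three in $H$. So some branch on this side lies over $H$, and $s_j\Lambda$ is bounded below by Proposition~\ref{prop:limit}(i). Hence $1/(\Lambda X_t(\gamma))$ is bounded.

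Suppose instead that the side corresponds to a punctured vertex $p$, arising from a cluster $K$. Since $\gamma$ is not peripheral, the largest quasi recurrent subgraph $K_0$ of $K$ is non-empty, and $K$ is $K_0$ with unpunctured trees attached. The curve $\gamma$ is a boundary curve of $F(K_0)$, and the branches on the side of $p$ are the oriented edges that cross this curve.

Let $e$ be an edge of one of the attached trees, oriented away from $K_0$. If $\varphi(f)\to0$ for all $f$ following $e$, then by (A1)--(A3),
\[
\varphi(e)<\sum_f\varphi(f)\to0\qquad\text{and}\qquad\lambda(e)\sim\sum_f\lambda(f).
\]
By Proposition~\ref{prop:limit}, the angles of all edges leaving $K$ tend to zero. By induction from the leaves, $\Lambda$ is therefore asymptotic to the sum of the lambda lengths of the edges leaving $K$ through the boundary curve of $p$. Parts (ii) and (iii) of that proposition now give $s_j\Lambda\to\Lambda_p$.

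Inserting both cases in Theorem~\ref{thm:short}, we obtain
\[
\frac1{\ell_t(\gamma)^2}=\frac{1+o(1)}{2X_t(\gamma)}\sum_p\frac{s_p(t)}{\Lambda_p}+O(1).
\]
Since $\ell_t(\gamma)\to0$, the sum is non-empty, and the asymptotic formula follows.
\end{proof}

\begin{remark}
A filtered screen on $G$ is an ordered partition $(L^0,\dots,L^n)$ of $E$ such that each $L^j\cup\dots\cup L^n$ is quasi recurrent. The path with $X_t=t^{-j}$ on $L^j$ has $R_j=L^j\cup\dots\cup L^n$, so $\sigma$ is the boundary of that screen. Thus Theorem~\ref{thm:path} contains both directions of the theorem of LaFountain and Penner. The only non-explicit quantities in its formula are the constants $\Lambda_p$. They depend only on the limit fatgraphs, and Theorem~\ref{thm:lambda} determines them within a factor $6/\pi$.
\end{remark}

\end{document}
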